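# A short proof of the optimal rates for estimating the covariance kernel from synchronously sampled functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Holzmann (2024) determined the minimax rate, in the supremum norm, for estimating a covariance kernel from noisy curves recorded on a common grid. We give a short and elementary proof for the same estimators and classes of processes. The main observation is that the entries on one anti-diagonal of the empirical covariance matrix involve disjoint sets of observation errors. The whole contribution of the errors is therefore bounded by a finite maximum of sums of conditionally independent variables, which also explains why the rate is one-dimensional. The textbook bound for a finite maximum then replaces the Hanson–Wright inequality, Pollard's maximal inequality and Dudley's entropy bound. Our risk bound is non-asymptotic. It gives the optimal rate for all grid sizes, and we determine exactly for which grid sizes the original bound is uniform over all bandwidths. The matching lower bound follows from Fano's inequality without matrix computations.

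*Keywords.* Covariance kernel, functional data, minimax rates, supremum norm, synchronous design

## 1 Introduction

The covariance kernel describes how random curves fluctuate around their mean, and its estimate is the starting point of functional principal component analysis. In practice each of the $n$ curves is recorded with errors at finitely many locations. The design is called synchronous if all curves share the same $p$ non-random locations (Cai and Yuan, 2011).

Uniform rates for covariance estimators go back to Li and Hsing (2010) and Zhang and Wang (2016) for random locations, and Xiao (2020) also treats fixed designs. For synchronous designs, Berger and Holzmann (2024), henceforth BH, showed that the minimax rate over kernels of Hölder smoothness $\gamma$ is

$$
a_{n,p}=\max\Big(p^{-\gamma},\ \Big(\frac{\log(np)}{np}\Big)^{\frac{\gamma}{2\gamma+1}},\ n^{-1/2}\Big). \tag{1}
$$

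This is also the rate for the univariate mean function (Berger, Hermann and Holzmann, 2023). Holzmann and Wilk (2026) build on the result to obtain optimal rates for principal components.

For the upper bound, BH expand the estimator and establish six stochastic estimates. These rest on a vector-valued Hanson–Wright inequality, on Pollard's maximal inequality for manageable processes, and on Dudley's entropy bound. We know of no other proof.

The proof given here needs two stochastic estimates, and both come from the elementary bound for the expectation of a finite maximum. It has three ingredients.

1. Taking differences of pairs of curves removes all terms caused by empirical centering.
2. The pairs $j<k$ with a given sum $j+k$ are disjoint. Along such an anti-diagonal, the linear and the quadratic error terms together form one sum of conditionally independent variables.
3. The error terms need no chaining. A single grid of mesh $1/p$ yields $\log p$ in place of $\log(1/h)$, where $h$ is the bandwidth, and the difference is absorbed by the term $n^{-1/2}$.

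The underlying devices are classical. Pairing, and splitting a dependent sum into sums of independent terms, are due to Hoeffding (1963, Section 5); see also Janson (2004). Grouping pairs by their sum is the familiar edge colouring of the complete graph. BH already use a single grid for the products of errors. Our contribution is the reduction in Lemma 2, which treats all error terms at once.

Section 2 describes the setting and Section 3 states the upper and lower bounds. Section 4 contains a brief discussion. The two theorems are proved in Section 5, and the appendix shows that a second-order term in our risk bound is necessary.

Finally, some notation. We write $|v|$ for the maximum norm of $v\in\mathbb R^2$ and $\|\cdot\|_\infty$ for the supremum norm of a function. An *array* is a family of real numbers $u=(u_{jk})_{1\le j<k\le p}$, and $\langle A,u\rangle=\sum_{j<k}A_{jk}u_{jk}$. The symbol $\lesssim$ hides a factor that depends only on the constants $\gamma,L,\beta_0,C_Z,\tau,C_1,C_2,C_3$ introduced below.

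## 2 The model, classes of processes and the estimator

We work in the setting of BH. For $n,p\ge2$ and known points $0\le x_1<\dots<x_p\le1$, one observes

$$
Y_{ij}=\mu(x_j)+Z_i(x_j)+\epsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le p. \tag{2}
$$

The function $\mu$ is arbitrary. The $Z_i$ are independent copies of a centered process $Z$ with covariance kernel $\Gamma(x,y)=\mathbb E[Z(x)Z(y)]$. The centered errors $\epsilon_{ij}$ are independent of each other and of the $Z_i$. In asymptotic statements, $p$ and the design may vary with $n$.

Since $\Gamma$ is symmetric, we estimate it on $T=\{(x,y):0\le x\le y\le1\}$, as proposed by Mohammadi and Panaretos (2024). Suprema of bivariate functions are taken over $T$. Given weights $w_{jk}(v)=w_{jk}(v;h)$, define the smoother

$$
(Su)(v)=\sum_{j<k}w_{jk}(v)\,u_{jk},\qquad v\in T.
$$

It acts on a function $f$ on $T$ through the array $(f(x_j,x_k))_{j<k}$. The estimator is

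$$
\hat\Gamma_n(\cdot\,;h)=Sz,\qquad z_{jk}=\frac1{n-1}\sum_{i=1}^n\big(Y_{ij}Y_{ik}-\bar Y_j\bar Y_k\big),\qquad \bar Y_j=\frac1n\sum_{i=1}^nY_{ij}. \tag{3}
$$

Fix $\gamma,L>0$ and let $\zeta$ be the largest integer strictly smaller than $\gamma$. The Hölder class $\mathcal H_T(\gamma,L)$ consists of the functions on $T$ with

$$
\max_{s_1+s_2\le\zeta}\|\partial_1^{s_1}\partial_2^{s_2}f\|_\infty+\max_{s_1+s_2=\zeta}\ \sup_{v\ne v'}\frac{|\partial_1^{s_1}\partial_2^{s_2}f(v)-\partial_1^{s_1}\partial_2^{s_2}f(v')|}{|v-v'|^{\gamma-\zeta}}\le L.
$$

For $0<\beta_0\le1$ and $C_Z>0$, let $\mathcal P=\mathcal P(\gamma;L,\beta_0,C_Z)$ be the class of centered processes with $\Gamma|_T\in\mathcal H_T(\gamma,L)$ for which there is a random variable $M$ such that

$$
|Z(x)-Z(y)|\le M|x-y|^{\beta_0}\ \text{ for all } x,y\ \text{ a.s.},\qquad \mathbb E[M^4]+\mathbb E[Z(0)^4]\le C_Z. \tag{4}
$$

BH allow any exponent in $[\beta_0,1]$ here, which defines the same class. We write $\mathcal P_{\mathcal G}=\mathcal P_{\mathcal G}(\gamma;L)$ for the class of all centered Gaussian processes with $\Gamma|_T\in\mathcal H_T(\gamma,L)$.

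## 3 Optimal rates of convergence for the covariance kernel

### 3.1 Upper bounds

Fix $c>0$ and $0<h_0\le1$. Assumptions 1 and 3 are required for all sufficiently large $p$ and all $h\in(c/p,h_0]$.

**Assumption 1 (Weights).** For all $v=(x,y)$ and $v'$ in $T$:

- (W1) $(SP)(v)=P(v)$ for every polynomial $P$ of total degree at most $\zeta$.
- (W2) $w_{jk}(v)=0$ if $|x_j-x|>h$ or $|x_k-y|>h$.
- (W3) $|w_{jk}(v)|\le C_1(ph)^{-2}$.
- (W4) $|w_{jk}(v)-w_{jk}(v')|\le C_2(ph)^{-2}\,|v-v'|/h$.

**Assumption 2 (Sub-Gaussian errors).** There is a $\tau>0$ with $\mathbb E e^{t\epsilon_{ij}}\le e^{\tau^2t^2/2}$ for all $t\in\mathbb R$ and all $i,j$.

**Assumption 3 (Design).** For each $x\in[0,1]$, the set $J(x)=\{j:|x_j-x|\le h\}$ has at most $m:=C_3ph$ elements.

These conditions follow from Assumptions 1–3 of BH, with the misprint $|x-y'|$ in their (W4) read as $|y-y'|$. In particular, BH bound the sub-Gaussian norms of the errors by a constant $\kappa\sigma$, so $\tau$ can be taken as a universal multiple of $\kappa\sigma$ (Vershynin, 2018, Proposition 2.5.2). Their main example of weights is local polynomial smoothing on $T$.

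Put

$$
R(h)=\sup_{Z\in\mathcal P}\mathbb E\big\|\hat\Gamma_n(\cdot\,;h)-\Gamma\big\|_\infty,\qquad r=\Big(\frac{\log(1/h)}{nph}\Big)^{1/2},\qquad a_{n,p,h}=\max\big(h^\gamma,\,r,\,n^{-1/2}\big).
$$

**Theorem 1.** *Under Assumptions 1–3, for all $n\ge2$ and $h\in(c/p,h_0]$,*

$$
R(h)\lesssim h^\gamma+n^{-1/2}+r+r^2. \tag{5}
$$

*Moreover:*

*(i) If $\log p=\mathcal O(n)$, then $\sup_{h\in(c/p,h_0]}a_{n,p,h}^{-1}R(h)=\mathcal O(1)$.*

*(ii) If $h^\star\in(c/p,h_0]$ has the exact order $\max\big(c/p,\ (\log(np)/(np))^{1/(2\gamma+1)}\big)$, then $R(h^\star)=\mathcal O(a_{n,p})$, with no restriction on the growth of $p$.*

*All statements remain true with $\mathcal P_{\mathcal G}$ in place of $\mathcal P$.*

The proof is in Section 5.1. The next result, proved in the appendix, shows that the term $r^2$ belongs to the risk of the estimator.

**Proposition 1.** *Let Assumptions 1 and 3 hold, let $Z=0$, and let the errors be standard normal. Then $\mathbb E\|\hat\Gamma_n(\cdot\,;h)-\Gamma\|_\infty\gtrsim r^2$ for all $h\in(c/p,h_0]$.*

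**Remark 1 (Relation to Theorem 1 of BH).** That theorem consists of (i), (ii) and the extension to $\mathcal P_{\mathcal G}$, except that the condition $\log p=\mathcal O(n)$ is not displayed in it. The condition does appear in its proof, which for larger $p$ suggests discarding design points and thereby changes the estimator.

For the estimator (3) the condition cannot be weakened. Suppose that $\log(p)/n\to\infty$ along a subsequence, and take $h=2c/p$. Then $r\to\infty$, and for normal errors Proposition 1 gives $a_{n,p,h}^{-1}R(h)\gtrsim r\to\infty$. Thus (i) covers exactly those sequences $p=p_n$ for which the uniform statement is true. Even for other sequences, (5) gives $R(h)=\mathcal O(a_{n,p,h})$ whenever $a_{n,p,h}$ stays bounded.

**Remark 2 (Why the rate is one-dimensional).** A smoothing window meets of order $ph$ anti-diagonals. Each carries of order $nph$ conditionally independent error terms, with weights of order $(ph)^{-2}$. The triangle inequality across anti-diagonals therefore gives the order

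$$
ph\cdot(ph)^{-2}\cdot(nph)^{1/2}=(nph)^{-1/2},
$$

which is the standard deviation of a univariate smoother. No cancellation between different anti-diagonals is needed.

### 3.2 Lower bounds

The following is Theorem 2 of BH. It holds for every design.

**Theorem 2.** *Let the errors in (2) be i.i.d. $\mathcal N(0,\sigma_0^2)$ with $\sigma_0>0$. Then*

$$
\liminf_{n,p\to\infty}\ \inf_{\hat G}\ \sup_{Z\in\mathcal P_{\mathcal G}}a_{n,p}^{-1}\,\mathbb E\|\hat G-\Gamma\|_\infty>0,
$$

*where $\hat G$ ranges over all estimators.*

The proof in Section 5.2 keeps the rank-one hypotheses of BH and makes two simplifications. First, we bound the Kullback–Leibler divergences in a more informative experiment, which avoids inverses and determinants. This device is standard, and Gupta and Sriperumbudur (2026) use it for covariance estimation under random design. Second, we place the perturbations in cells with few design points, so that one construction yields both nonparametric terms of (1).

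## 4 Conclusions and discussion

Behind the rate (1) are a Taylor remainder, an average of independent Hölder-continuous functions, and finitely many sums along anti-diagonals. Treating the linear and quadratic error terms together has one cost. We do not recover the finer estimate of BH for the quadratic term alone, which is smaller when $ph$ is large. That estimate has no effect on the overall rate. We have not revisited their central limit theorem or their extensions to derivatives and asynchronous designs.

## 5 Proofs

### 5.1 Proof of Theorem 1

The first lemma is the usual bound for a finite maximum; see Boucheron, Lugosi and Massart (2013, Section 2.5).

**Lemma 1 (Finite maxima).** *Let $V,b\ge0$. Suppose that random variables $U_1,\dots,U_d$ satisfy $\mathbb Ee^{tU_l}\le e^{Vt^2}$ whenever $b|t|\le1$. Then*

$$
\mathbb E\max_l|U_l|\le2\sqrt{V\log(2d)}+b\log(2d).
$$

*Proof.* We may assume $V>0$. For $t>0$ with $bt\le1$, Jensen's inequality gives

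$$
\mathbb E\max_l|U_l|\le\frac1t\log\sum_l\mathbb E\big[e^{tU_l}+e^{-tU_l}\big]\le\frac{\log(2d)}t+Vt.
$$

Take $1/t=b+\sqrt{V/\log(2d)}$. ∎

The second lemma is deterministic and is the key step. An *anti-diagonal* is a set $\{(j,k):1\le j<k\le p,\ j+k=s\}$ with $3\le s\le 2p-1$. Two different pairs on one anti-diagonal have no index in common, because either index of a pair determines the other.

**Lemma 2 (Reduction to anti-diagonals).** *There is a set $\mathcal A$ of at most $2p^3$ arrays such that*

$$
\|Su\|_\infty\lesssim\frac1{ph}\max_{A\in\mathcal A}|\langle A,u\rangle|\qquad\text{for every array } u.
$$

*Each $A\in\mathcal A$ has entries in $[-1,1]$ and is supported on at most $m$ pairs of a single anti-diagonal.*

*Proof.* Let $\mathcal A$ consist of the unit arrays, which have one entry $1$ and all others $0$, and of the arrays

$$
A_{jk}=C_1^{-1}(ph)^2\,w_{jk}(v')\,\mathbf 1\{j+k=s\},\qquad v'\in T\cap p^{-1}\mathbb Z^2,\quad 3\le s\le2p-1.
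$$

Their number is at most $\binom p2+\binom{p+2}2(2p-3)\le2p^3$. The claims on entries and supports follow from (W2), (W3) and Assumption 3. Note that $m\ge1$, since $1\in J(x_1)$.

Write $K=\max_{A\in\mathcal A}|\langle A,u\rangle|$. Given $v\in T$, round both coordinates down to multiples of $1/p$. This gives $v'=(x',y')\in T$ with $|v-v'|\le1/p$. The weights at $v'$ are supported in $J(x')\times J(y')$. Each factor consists of at most $m$ consecutive integers, so this set meets at most $2m$ anti-diagonals. Hence

$$
|(Su)(v')|\le2m\,C_1(ph)^{-2}K.
$$

The weights at $v$ and $v'$ differ in at most $2m^2$ entries, each time by at most $C_2(ph)^{-3}$ according to (W4). The unit arrays ensure that $|u_{jk}|\le K$, so

$$
|(Su)(v)-(Su)(v')|\le2m^2\,C_2(ph)^{-3}K.
$$

Add the two bounds and recall that $m=C_3ph$. ∎

The third lemma concerns a single summand. Its proof is the standard Gaussian comparison, as used for instance by Rudelson and Vershynin (2013).

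**Lemma 3.** *Let $\epsilon,\epsilon'$ be independent and satisfy the bound in Assumption 2. For $\lambda,\lambda'\in\mathbb R$ and $3\tau^2|t|\le1$,*

$$
\mathbb E\exp\big(t(\lambda\epsilon'+\lambda'\epsilon+\epsilon\epsilon')\big)\le\exp\big(\tau^2t^2(\lambda^2+\lambda'^2+2\tau^2)\big).
$$

*Proof.* With an independent standard normal variable $g$,

$$
\mathbb Ee^{2t\epsilon\epsilon'}\le\mathbb Ee^{2\tau^2t^2\epsilon^2}=\mathbb Ee^{2\tau tg\epsilon}\le\mathbb Ee^{2\tau^4t^2g^2}=(1-4\tau^4t^2)^{-1/2}\le e^{4\tau^4t^2},
$$

because $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$. Also $\mathbb Ee^{2t(\lambda\epsilon'+\lambda'\epsilon)}\le e^{2\tau^2t^2(\lambda^2+\lambda'^2)}$. The Cauchy–Schwarz inequality gives the claim. ∎

*Proof of Theorem 1.* Let $Z\in\mathcal P$. By (W2), (W3) and Assumption 3,

$$
\sum_{j<k}|w_{jk}(v)|\le C_1C_3^2,\qquad v\in T. \tag{6}
$$

**Step 1: The bias.** Let $P_v$ be the Taylor polynomial of $\Gamma|_T$ of degree $\zeta$ at $v$. Since $T$ is convex, $|\Gamma(v')-P_v(v')|\lesssim|v'-v|^\gamma$ for $v'\in T$. By (W1), $(S\Gamma)(v)-\Gamma(v)=(S(\Gamma-P_v))(v)$. Now (W2) and (6) give

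$$
\|S\Gamma-\Gamma\|_\infty\lesssim h^\gamma. \tag{7}
$$

It remains to bound $\mathbb E\|S(z-\Gamma)\|_\infty$.

**Step 2: Pairing the curves.** The empirical covariance can be written as

$$
z_{jk}=\frac1{n(n-1)}\sum_{i\ne l}\frac{(Y_{ij}-Y_{lj})(Y_{ik}-Y_{lk})}2.
$$

Let $N=\lfloor n/2\rfloor\ge n/3$. Then $z$ is the average, over all permutations $\pi$ of $\{1,\dots,n\}$, of the arrays

$$
z^\pi_{jk}=\frac1N\sum_{i=1}^N\tilde Y_{ij}\tilde Y_{ik},\qquad \tilde Y_{ij}=\frac{Y_{\pi(2i-1),j}-Y_{\pi(2i),j}}{\sqrt2}.
$$

By the triangle inequality it suffices to bound $\mathbb E\|S(z^\pi-\Gamma)\|_\infty$ for each fixed $\pi$.

The mean cancels, so $\tilde Y_{ij}=\tilde Z_i(x_j)+\tilde\epsilon_{ij}$, where the tilde always denotes the same normalized difference. The $\tilde Z_i$ are i.i.d. and centered with covariance kernel $\Gamma$. The $\tilde\epsilon_{ij}$ are independent of each other and of the $\tilde Z_i$, and they satisfy Assumption 2 with the same $\tau$. Let $B_i$ be the larger of $\|\tilde Z_i\|_\infty$ and the $\beta_0$-Hölder constant of $\tilde Z_i$. For $Z$ itself both quantities are at most $|Z(0)|+M$, so (4) gives $\mathbb E[B_i^4]\le32C_Z$.

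Multiplying out, we obtain

$$
S(z^\pi-\Gamma)=S\bar\xi+S(\bar f-\Gamma), \tag{8}
$$

where $\bar\xi$ and $\bar f$ are the averages over $i\le N$ of

$$
(\xi_i)_{jk}=\tilde Z_i(x_j)\tilde\epsilon_{ik}+\tilde Z_i(x_k)\tilde\epsilon_{ij}+\tilde\epsilon_{ij}\tilde\epsilon_{ik},\qquad f_i(x,y)=\tilde Z_i(x)\tilde Z_i(y).
$$

**Step 3: The errors.** For $A\in\mathcal A$ put

$$
U_A=N\langle A,\bar\xi\rangle=\sum_{i=1}^N\sum_{j<k}A_{jk}(\xi_i)_{jk},
$$

and condition on $\tilde Z=(\tilde Z_1,\dots,\tilde Z_N)$. As $A$ is supported on one anti-diagonal, no error $\tilde\epsilon_{ij}$ occurs in two summands with nonzero coefficient. These summands are therefore conditionally independent, and there are at most $m$ of them for each $i$. Since $|A_{jk}|\le1$, Lemma 3 yields

$$
\mathbb E\big[e^{tU_A}\mid\tilde Z\big]\le e^{Vt^2}\quad\text{for } 3\tau^2|t|\le1,\qquad V=2m\tau^2\sum_{i=1}^N(B_i^2+\tau^2).
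$$

We have $\log(2\operatorname{card}\mathcal A)\le5\log p$ and $\mathbb E\sqrt V\le\sqrt{\mathbb EV}\lesssim\sqrt{nph}$. Apply Lemma 1 conditionally and take expectations. Together with Lemma 2 this gives

$$
\mathbb E\|S\bar\xi\|_\infty\lesssim\frac{\mathbb E\max_A|U_A|}{nph}\lesssim\frac{\sqrt{nph\log p}+\log p}{nph}=\rho+\rho^2,\qquad \rho:=\Big(\frac{\log p}{nph}\Big)^{1/2}. \tag{9}
$$

**Step 4: The processes.** By (6), $\|S(\bar f-\Gamma)\|_\infty\lesssim\|\bar f-\Gamma\|_\infty$. We are now in the classical setting of Jain and Marcus (1975), and we include the usual argument by symmetrization and dyadic approximation.

Let $f_i'$ be independent copies of the $f_i$, and let $\eta_i$ be independent random signs. Since $\mathbb Ef_i'=\Gamma$ and $f_i-f_i'$ has a symmetric distribution,

$$
N\,\mathbb E\|\bar f-\Gamma\|_\infty\le\mathbb E\Big\|\sum_i\eta_i(f_i-f_i')\Big\|_\infty\le2\,\mathbb E\Big\|\sum_i\eta_if_i\Big\|_\infty.
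$$

For $v\in T$, let $v_\ell\in T$ arise by rounding both coordinates down to multiples of $2^{-\ell}$. Put $\Delta_{i0}(v)=f_i(v_0)$, and $\Delta_{i\ell}(v)=f_i(v_\ell)-f_i(v_{\ell-1})$ for $\ell\ge1$. From $|f_i|\le B_i^2$ and $|f_i(v)-f_i(v')|\le2B_i^2|v-v'|^{\beta_0}$ we get

$$
f_i=\sum_{\ell\ge0}\Delta_{i\ell},\qquad\|\Delta_{i\ell}\|_\infty\le2B_i^2\,2^{-\ell\beta_0}.
$$

Furthermore, $\Delta_{i\ell}(v)$ depends on $v$ only through $v_\ell$, which takes at most $4^{\ell+1}$ values. Because $\mathbb Ee^{t\eta_i}\le e^{t^2/2}$, Lemma 1 applies conditionally on $\tilde Z$ to the sums $\sum_i\eta_i\Delta_{i\ell}(v)$, with $b=0$ and $V=2\cdot4^{-\ell\beta_0}\sum_iB_i^4$. Summing over $\ell$,

$$
\mathbb E\|\bar f-\Gamma\|_\infty\lesssim\frac1N\,\mathbb E\Big[\Big(\sum_iB_i^4\Big)^{1/2}\Big]\sum_{\ell\ge0}2^{-\ell\beta_0}\sqrt{\ell+1}\lesssim n^{-1/2}. \tag{10}
$$

**Step 5: The rates.** Combining (7)–(10),

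$$
R(h)\lesssim h^\gamma+n^{-1/2}+\rho+\rho^2. \tag{11}
$$

Since $\log p=\log(1/h)+\log(ph)\le\log(1/h)+ph$, we have $\rho^2\le r^2+1/n$. This proves (5).

If $\log p=\mathcal O(n)$, then $r^2\le\log(p/c)/(cn)$ is bounded uniformly in $h$. Hence $r^2=\mathcal O(r)$, and (i) follows.

For (ii), let $q=\log(np)/(np)\le1$. At $h=h^\star$ we have $\rho^2\le q/h^\star=\mathcal O(q^{2\gamma/(2\gamma+1)})$, and so $\rho+\rho^2=\mathcal O(q^{\gamma/(2\gamma+1)})$. Also $(h^\star)^\gamma=\mathcal O(a_{n,p})$. Now use (11).

**Step 6: The Gaussian class.** By Kolmogorov's continuity argument, every $Z\in\mathcal P_{\mathcal G}$ has a modification in $\mathcal P$, for some $\beta_0$ and $C_Z$ that depend only on $\gamma$ and $L$. We recall the argument to make this uniformity visible.

With $\alpha=\min(\gamma,1)$, the smoothness of $\Gamma$ gives $\mathbb E(Z(x)-Z(y))^2\le2L|x-y|^\alpha$ and $\mathbb E[Z(0)^4]\le3L^2$. Put $\beta_0=\alpha/4$, $\nu=8/\alpha$, and

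$$
D_\ell=\max_{1\le s\le2^\ell}\big|Z(s2^{-\ell})-Z((s-1)2^{-\ell})\big|,\qquad M=4\sum_{\ell\ge0}2^{\ell\beta_0}D_\ell.
$$

Bounding the maximum of the $\nu$-th powers by their sum gives $(\mathbb ED_\ell^\nu)^{1/\nu}\le C2^{\ell/\nu-\ell\alpha/2}$ with $C=C(\gamma,L)$. As $\nu\ge4$, it follows that $(\mathbb EM^4)^{1/4}\le4C\sum_\ell2^{-\ell\alpha/8}<\infty$.

For dyadic rationals $x,y$ with $2^{-k-1}<|x-y|\le2^{-k}$, successive rounding gives

$$
|Z(x)-Z(y)|\le2\sum_{\ell\ge k}D_\ell\le M|x-y|^{\beta_0}.
$$

Since $Z$ is continuous in mean square, its continuous extension from the dyadic rationals is a modification, and this modification satisfies (4). Passing to it does not change the risk. ∎

### 5.2 Proof of Theorem 2

We use Fano's inequality in the following standard form; see, e.g., Tsybakov (2009, Section 2.7.1). For probability measures $P_1,\dots,P_d$ and $Q$, every test between $P_1,\dots,P_d$ has average error probability at least

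$$
1-\frac{d^{-1}\sum_l\operatorname{KL}(P_l\|Q)+\log2}{\log d}.
$$

The inequality is often stated for $Q=d^{-1}\sum_lP_l$. This choice minimizes the sum of the divergences, so any other $Q$ is allowed as well.

Let $d\ge4$, and let $P_l$ be the law of the data under a process in $\mathcal P_{\mathcal G}$ with kernel $\Gamma_l$. Suppose that

$$
\|\Gamma_l-\Gamma_{l'}\|_\infty\ge\delta\quad(l\ne l'),\qquad\operatorname{KL}(P_l\|Q)\le\tfrac14\log d\quad(1\le l\le d). \tag{12}
$$

The test that selects a kernel nearest to $\hat G$ errs with average probability at least $1/4$. When it errs under $P_l$, we have $\|\hat G-\Gamma_l\|_\infty\ge\delta/2$. So (12) implies that the minimax risk is at least $\delta/8$.

Below, $\mu=0$ and $W$ is standard normal. The constant $\theta>0$ is chosen small in terms of $\gamma$, $L$ and $\sigma_0$ only.

**The parametric term.** Take $d=4$ and the constant processes $Z=\theta(1+u_l)^{1/2}W$, where $u_l=l/(4\sqrt n)$. Let $Q$ be the law of the data under $Z=\theta W$. The kernels $\theta^2(1+u_l)$ lie in $\mathcal H_T(\gamma,L)$ if $2\theta^2\le L$, and they are separated by $\delta=\theta^2/(4\sqrt n)$. Adding independent errors cannot increase the divergence, so

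$$
\operatorname{KL}(P_l\|Q)\le\frac n2\big(u_l-\log(1+u_l)\big)\le\frac{nu_l^2}4\le\frac14.
$$

Thus (12) holds with $\delta$ of order $n^{-1/2}$.

**The two nonparametric terms.** For $d\ge4$, consider the $2d$ open cells of the uniform partition of $[0,1]$. Fewer than $d$ cells contain more than $p/d$ design points. We can therefore choose $d$ cells, with left endpoints $t_1,\dots,t_d$, that each contain at most $\lfloor p/d\rfloor$ design points.

Fix a smooth function $\psi:\mathbb R\to[0,1]$ with support in $(0,1)$ and $\psi(1/2)=1$. The $l$-th hypothesis is

$$
Z(x)=\theta W\big(1+\phi_l(x)\big),\qquad\phi_l(x)=d^{-\gamma}\psi\big(2d(x-t_l)\big),
$$

with kernel $\Gamma_l(x,y)=\theta^2(1+\phi_l(x))(1+\phi_l(y))$. By scaling, the derivatives of $\phi_l$ up to order $\zeta$ and the $(\gamma-\zeta)$-Hölder constant of $\phi_l^{(\zeta)}$ are bounded independently of $d$. Hence $\Gamma_l\in\mathcal H_T(\gamma,L)$ for small $\theta$. Evaluating at $(x,x)$, with $x$ the midpoint of the $l$-th cell, shows that the kernels are separated by $\delta=2\theta^2d^{-\gamma}$.

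Keep the same $Q$. The divergence can only increase if the scores $W_1,\dots,W_n$ of the $n$ curves are observed along with the data. The scores have the same law under all hypotheses. Given the scores, the observations are independent normal variables with variance $\sigma_0^2$, and their means under $P_l$ and $Q$ differ by $\theta W_i\phi_l(x_j)$. Therefore

$$
\operatorname{KL}(P_l\|Q)\le\frac{\theta^2n}{2\sigma_0^2}\sum_{j=1}^p\phi_l(x_j)^2\le\frac{\theta^2}{2\sigma_0^2}\,n\,d^{-2\gamma}\Big\lfloor\frac pd\Big\rfloor. \tag{13}
$$

For $d=p+1$ the right-hand side vanishes, so (12) holds with $\delta$ of order $p^{-\gamma}$.

Finally take $d=\lceil(np/\log(np))^{1/(2\gamma+1)}\rceil$, which is at least $4$ for large $np$. Then $d^{2\gamma+1}\ge np/\log(np)\ge\sqrt{np}$, and hence

$$
n\,d^{-2\gamma}\lfloor p/d\rfloor\le\log(np)\le(4\gamma+2)\log d.
$$

If $\theta^2\le\sigma_0^2/(8\gamma+4)$, then (13) gives (12) with $\delta$ of order $(\log(np)/(np))^{\gamma/(2\gamma+1)}$. The largest of the three lower bounds is of order $a_{n,p}$. ∎

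## Appendix: Proof of Proposition 1

Consider the points $y_l=3lh$ for $0\le l\le\lfloor1/(3h)\rfloor$. Their number $d$ satisfies $3d\ge1/h$. The sets $J(y_l)$ are disjoint, and they are nonempty by (W1) and (W2). Let $m_l\le m$ be their sizes. The variables

$$
g_l=m_l^{-1/2}\sum_{j\in J(y_l)}\epsilon_{1j}
$$

are independent and standard normal. Write $g$ for the vector of all $g_l$.

Let $j<k$ lie in $J(y_l)$. Given $g$, the errors $\epsilon_{1j}$ and $\epsilon_{1k}$ have mean $g_l/\sqrt{m_l}$ and covariance $-1/m_l$. Thus $\mathbb E[\epsilon_{1j}\epsilon_{1k}\mid g]=(g_l^2-1)/m_l$. Since $Z=0$,

$$
z_{jk}=\frac1n\sum_i\epsilon_{ij}\epsilon_{ik}-\frac1{n(n-1)}\sum_{i\ne i'}\epsilon_{ij}\epsilon_{i'k}.
$$

Every product here except $\epsilon_{1j}\epsilon_{1k}$ has a centered factor that is independent of the pair formed by $g$ and the other factor. Hence $\mathbb E[z_{jk}\mid g]=(g_l^2-1)/(nm_l)$.

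The weights at $(y_l,y_l)$ are supported on such pairs and sum to one. So $\hat\Gamma_n(y_l,y_l;h)$ has the same conditional expectation. As $\Gamma=0$, Jensen's inequality gives

$$
\mathbb E\big\|\hat\Gamma_n(\cdot\,;h)-\Gamma\big\|_\infty\ge\frac{\mathbb E\max_l|g_l^2-1|}{nm}\gtrsim\frac{\log(3d)}{nph}\ge r^2.
$$

The middle inequality holds because $\mathbb E\max_l|g_l^2-1|$ is positive for every $d$ and is asymptotic to $2\log d$. ∎
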